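\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\deb}{\ov\partial}
\newcommand{\di}{{\operatorname{d}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\K}{K\"{a}hler }

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\begin{document}

\title{Which Sasakian structures are induced by embeddings into spheres}
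\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25; 32V30; 32H35; 14P05}
\keywords{Sasakian geometry; CR embeddings; weighted Sasakian spheres; sums of Hermitian squares; Sasaki--Einstein metrics}

\begin{abstract}
We characterize the compact Sasakian manifolds admitting a smooth CR embedding into a sphere. They are exactly those whose structure is induced by a weighted Sasakian sphere. This happens if and only if the manifold is a real algebraic hypersurface of its \K cone whose minimal polynomial satisfies three explicit conditions. To obtain this result we prove that every smooth CR map from a compact Sasakian manifold into a sphere is rational, and we determine the nonsingular real algebraic boundaries on which Quillen's Positivstellensatz holds. As an application, irregular Sasaki--Einstein manifolds admit no nonconstant smooth CR map into any sphere.
\end{abstract}

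\maketitle

\section{Introduction and statements of the main results}\label{sectionint}

Two classical theorems relate polarized \K metrics to the Fubini--Study metric. Tian \cite{tian90} showed that each of them is a limit of rescaled metrics induced by projective embeddings, and Calabi \cite{calabi53} gave a criterion deciding which of them are induced exactly. In Sasakian geometry the place of projective space is taken by the weighted Sasakian spheres, and the first theorem has a satisfactory counterpart. Loi and Placini \cite{loiplacini} proved that every compact Sasakian structure is a limit of structures induced by such spheres. Herrmann, Hsiao and Lamel \cite{hhl} then showed that the Reeb vector field can be kept fixed along the approximation.

Much less is known about the exact problem. Induced structures are real analytic, and generic structures are not induced \cite{hhl}. The situation is similar if one forgets the Reeb field and only asks for a smooth CR embedding into a sphere. Most strictly pseudoconvex hypersurfaces have none \cite{forstneric86a,faran88}, and several obstructions are known. To our knowledge no characterization is available, even for boundaries of circular domains. In this paper we solve both problems for compact Sasakian manifolds, and it turns out that they have the same answer.

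Let $M$ be a compact Sasakian manifold of dimension $2n+1\geq3$. Its \K cone, completed by the vertex $o$, is an affine variety $Y$ in which $M$ bounds a compact set $\ov\Omega$. A \emph{Hermitian polynomial} on $Y$ is a finite sum $H(x,y)=\sum_j\pm h_j(x)\ov{h_j(y)}$ with $h_j$ regular functions. We call $M$ \emph{algebraic} if, for some such $H$, the function $H(x,x)$ vanishes on $M$ but not at $o$. In this case all Hermitian polynomials vanishing on $M$ are multiples of a unique one with $H(o,o)=-1$, the \emph{minimal polynomial} of $M$ (Lemma~\ref{LemMinimal}). Set $\Vert H\Vert(x)=\max_{y\in M}\vert H(x,y)\vert$ and consider the following conditions.
\begin{enumerate}[(H1)]
\item $H(x,y)\neq0$ for all $x,y\in\ov\Omega$, unless $x=y\in M$.
\item $H(x,x)>0$ outside $\ov\Omega$, and the differential of $H(x,x)$ has no zeros on $M$.
\item There is $c>0$ such that $H(x,x)\geq c\,\Vert H\Vert(x)^2$ outside a compact set.
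\end{enumerate}
Our main theorem is the following.

\begin{theor}\label{TheoMain}
For a compact Sasakian manifold $M$ the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ admits a smooth CR embedding into a sphere $S^{2N-1}\subset\C^N$, for some $N$.
\item The Sasakian structure of $M$ is induced by an embedding into a weighted Sasakian sphere.
\item $M$ is algebraic and its minimal polynomial satisfies {\rm(H1)}, {\rm(H2)} and {\rm(H3)}.
\end{enumerate}
\end{theor}

Some comments are in order. The structure may be irregular and is not assumed to be real analytic. In (a) nothing is required of the Reeb field, while in (b) all the structure tensors are preserved. Thus any smooth CR embedding can be traded for a Sasakian one. Condition (H1) says that the Segre variety of a point of $\ov\Omega$ misses $\ov\Omega$, apart from the obvious point of tangency. Conditions (H2) and (H3) say that $H$ has no real zeros other than $M$, not even at infinity. All three can be checked on a single polynomial, as we do in Section~\ref{sectionproofmain}. Our proof gives no bound for $N$.

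The proof of Theorem~\ref{TheoMain} has two ingredients:
\begin{enumerate}[(1)]
\item a rationality theorem, from which we deduce that (a) implies (c);
\item a Positivstellensatz, from which we deduce that (c) implies (b).
\end{enumerate}
The first one is due to Forstneri\v c \cite{forstneric89} and Cima and Suffridge \cite{cimasuffridge90} when $M$ is the standard sphere.

\begin{theor}\label{TheoRational}
Every smooth CR map from a compact Sasakian manifold $M$ into a sphere is the restriction of a rational map on $Y$ which is holomorphic near $\ov\Omega$.
\end{theor}

The second one does not involve any symmetry. Quillen's theorem \cite{quillen68} implies that a polynomial which is positive on the unit sphere agrees there with a sum of squared moduli of holomorphic polynomials. D'Angelo asked whether this remains true on all compact strictly pseudoconvex algebraic hypersurfaces, and Putinar and Scheiderer \cite{ps10} found that it does not. The next theorem determines when it does.

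\begin{theor}\label{TheoQuillen}
Let $Y\subset\C^m$ be an irreducible affine variety of dimension $n+1\geq2$ and $H$ a Hermitian polynomial on $Y$. Assume that $\ov\Omega=\{H(x,x)\leq0\}$ is compact, that $M=\{H(x,x)=0\}$ is nonempty and contained in the smooth locus of $Y$, and that {\rm(H2)} holds. Then the following are equivalent.
\begin{enumerate}[(a)]
\item Every Hermitian polynomial which is positive on $M$ equals $\sum_j\vert f_j\vert^2$ modulo $H$, for finitely many polynomials $f_j$.
\item There is a closed polynomial embedding $F:Y\lra\C^N$ such that $H$ divides $\vert F\vert^2-1$.
\item $M$ is strictly pseudoconvex, $\ov\Omega$ is polynomially convex, and {\rm(H1)} and {\rm(H3)} hold.
\end{enumerate}
\end{theor}

Finally we turn to canonical metrics. The approximation theorem of \cite{loiplacini} applies to all of them, whereas exact embeddings are severely restricted.

\begin{theor}\label{TheoEinstein}
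Let $M$ be a compact $\eta$-Einstein Sasakian manifold admitting a nonconstant smooth CR map into a sphere. Then $M$ is quasi-regular and its transverse Einstein constant is positive.
\end{theor}

This rules out the irregular Sasaki--Einstein manifolds of \cite{gmsw04,fow09}, and the Boothby--Wang bundles over all K\"ahler--Einstein orbifolds with nonpositive scalar curvature.

\subsection*{Related Works}
Every compact Sasakian manifold embeds into a sphere carrying a deformed CR structure \cite{orneaverbitsky07}. For the standard CR structure, strictly pseudoconvex boundaries embed if one allows maps which are only continuous \cite{forstneric86a,low85} or, in the real analytic case, spheres of infinite dimension \cite{lempert90}. Explicit obstructions to smooth embeddings were found in \cite{zaitsev08,huangzaitsev13,huanglixiao15}.

The closest positive result is the isometric embedding theorem of Catlin and D'Angelo \cite{catlindangelo99}. It gives (c)$\Rightarrow$(b) in Theorem~\ref{TheoMain} when $H+1$ is bihomogeneous, in which case (H1) is a Cauchy--Schwarz inequality. Putinar and Scheiderer \cite{ps10,ps14} proved the equivalence of (a) and (b) in Theorem~\ref{TheoQuillen}, found obstructions in the spirit of (H1), and related the problem to operator theory. What is new is the geometric criterion (c). An inequality like (H3) characterizes quotients of squared norms in the work of Varolin \cite{varolin08}, and Lemma~\ref{LemMultiplier} below is an easy case of that circle of ideas. In one variable, (H1) and (H2) should be compared with the conditions of Handelman \cite{handelman92}.

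The sign statement in Theorem~\ref{TheoEinstein} extends a theorem of Hulin \cite{hulin00} on Einstein submanifolds of projective space, and we adapt her volume argument. We do not settle whether the manifolds in Theorem~\ref{TheoEinstein} are locally homogeneous. That question contains the homogeneity conjecture for compact projectively induced K\"ahler--Einstein metrics, see \cite{cappellettimontanoloi19,loicaibar26}.

\subsection*{Organization of the paper}
Section~\ref{sectionbackground} collects the facts on \K cones that we need and introduces the minimal polynomial. Theorems~\ref{TheoRational} and~\ref{TheoQuillen} are proved in Sections~\ref{sectionrational} and~\ref{sectionquillen}. We combine them in Section~\ref{sectionproofmain} to obtain Theorem~\ref{TheoMain}, which we then test on examples. Section~\ref{sectioneinstein} contains the proof of Theorem~\ref{TheoEinstein}.

\section{\K cones and Hermitian polynomials}\label{sectionbackground}

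We refer to \cite{boyergalicki08} for Sasakian geometry. Sasakian manifolds are assumed to be connected, and smooth means $C^\infty$. The letters $c,C$ denote constants which may change from line to line.

\subsection{The cone as an affine variety}
Let $(M,\eta,R,g,\Phi)$ be a compact Sasakian manifold and $Y_0=M\times\R^+$ its \K cone, with radial coordinate $t$. Thus $M=\{t=1\}$, $R=J(t\de_t)$, and the transverse \K form is $\omega^T=\frac12\di\eta=\frac i2\de\deb\log t^2$. We write $s\cdot x$ for the dilation of $x$ by $s>0$, and $\xi$ for the holomorphic vector field with $\xi+\ov\xi=t\de_t$. Let $\RR_w$ be the space of holomorphic functions $f$ on $Y_0$ with $\xi f=wf$. Restriction identifies it with the space of CR functions on $M$ satisfying $Rf=iwf$. We use the following standard facts \cite{rukimbira95,vancoevering11,collins18,hesun16}.

\begin{enumerate}[(F1)]
\item The spaces $\RR_w$ are finite dimensional, $\RR_0=\C$ and $\RR_w=0$ for $w<0$. Their sum $\RR$ is the coordinate ring of a normal affine variety $Y=Y_0\cup\{o\}$. We set $\Omega=\{t<1\}\subset Y$.
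\item The closure $\TT$ of the Reeb flow is a torus. It contains a circle generated by the Reeb field of a quasi-regular structure having the same $Y$, the same hypersurface $M\subset Y$, and hence the same CR structure.
\end{enumerate}

The circle in (F2) extends to a $\C^*$-action, and $Y_0$ is covered by \emph{charts}. These are local biholomorphisms $B\times\C^*\lra Y_0$, with $B\subset\C^n$ a ball and coordinates $(z,\zeta)$, in which $\C^*$ acts on $\zeta$ and
$$M=\{\vert\zeta\vert^2e^{\varphi(z)}=1\}$$
for a smooth strictly plurisubharmonic function $\varphi$. The set $\{\zeta=0\}$ is sent to $o$. Adding the sets $\{\zeta=\infty\}$ yields a projective compactification of $Y$.

\begin{defin}[Induced structures]\label{DefInduced}
Given $w_1,\dots,w_N>0$, the \emph{weighted Sasakian sphere} is $S^{2N-1}$ with its standard CR structure and the Reeb field $R_w=i\sum_jw_j(z_j\de_{z_j}-\ov z_j\de_{\ov z_j})$. The structure of $M$ is \emph{induced} by it if there is a CR embedding $F:M\lra S^{2N-1}$ with $F_*R=R_w$.
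\end{defin}

A Sasakian structure is determined by its CR structure and its Reeb field, so such an $F$ also preserves the contact forms and the metrics. Its components are functions $f_j\in\RR_{w_j}$ with $\sum_j\vert f_j\vert^2=1$ on $M$.

\subsection{The minimal polynomial}
Let $\cA=\RR\otimes\ov\RR$ be the coordinate ring of $Y\times\ov Y$. Its elements $a(x,y)$ are holomorphic in $x$ and antiholomorphic in $y$. They are determined by the values $a(x,x)$, which are real exactly for the Hermitian ones. We write $\vert f\vert^2$ for $f(x)\ov{f(y)}$, and we identify $M$ with $\{(x,x):x\in M\}$ when convenient. The first lemma also holds in the setting of Theorem~\ref{TheoQuillen}.

\begin{lem}\label{LemNorm}
If $H=\sum_j\pm\vert h_j\vert^2$ with linearly independent $h_j$, then $\Vert H\Vert^2$ is comparable to $\sum_j\vert h_j\vert^2$. If $H'=HG$ with $H,G$ Hermitian, then wherever $\Vert H'\Vert\neq0$
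\begin{equation}\label{EqFactor}
\frac{\vert H(x,x)\vert}{\Vert H\Vert(x)^2}\geq c\,\frac{\vert H'(x,x)\vert}{\Vert H'\Vert(x)^2}.
\end{equation}
\end{lem}

\begin{proof}
No nonzero regular function vanishes on $M$, so $\max_M\vert\cdot\vert$ is a norm on $\RR$. This gives the first claim, and hence $\vert G(x,x)\vert\leq C\Vert G\Vert(x)^2$. The functions $H(x,\cdot)$ and $G(x,\cdot)$ vary in fixed finite dimensional subspaces of an integral domain. By compactness of their unit spheres, $\Vert HG\Vert\geq c\Vert H\Vert\Vert G\Vert$.
\end{proof}

The $\TT$-invariant elements of $\cA$ are those of $\bigoplus_w\RR_w\otimes\ov{\RR_w}$. They satisfy
\begin{equation}\label{EqInvariant}
a(s\cdot x,y)=a(x,s\cdot y),\qquad a(x,o)=a(o,y)=a(o,o).
\end{equation}
By (F2), $\RR$ and $\cA$ are normal domains graded by the nonnegative integers, with $\C$ in degree zero. Hence their units are constant and their Picard groups vanish \cite[\S10]{fossum73}.

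\begin{lem}\label{LemMinimal}
If $M$ is algebraic, then the ideal of all $a\in\cA$ vanishing on $M$ has a unique generator $H$ with $H(o,o)=-1$. This generator is Hermitian and $\TT$-invariant.
\end{lem}

\begin{proof}
Let $V\subset Y\times\ov Y$ be the Zariski closure of $M$. By averaging we find an invariant polynomial vanishing on $V$ but not at $(o,o)$. By \eqref{EqInvariant}, $V$ misses $(\{o\}\times\ov Y)\cup(Y\times\{o\})$, and so it lies in the smooth locus. Each irreducible component of $V$ contains an open piece of $M$, which is totally real of dimension $2n+1$. Hence $V$ is a Cartier divisor, and therefore a principal one. The normalized generator is unique, so it is preserved by $\TT$ and by conjugation.
\end{proof}

\section{Rationality of CR maps into spheres}\label{sectionrational}

In this section we prove Theorem~\ref{TheoRational}. We study the span of the CR derivatives of the map, as is customary in the reflection principle \cite{forstneric89,berhanuxiao15}. The circle action allows us to reflect along entire orbits. We need three forms of Levi's extension theorem, see \cite{siu74}.
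\begin{enumerate}[(L1)]
\item A meromorphic function on the outer side of a strictly pseudoconvex hypersurface extends meromorphically across it.
\item Let $f$ be holomorphic near $B\times\{0\}\subset B\times\C$. Let $\varrho(z)$ be the largest radius such that $f$ extends meromorphically to a neighbourhood of $\{z\}\times\{\vert\zeta\vert<\varrho(z)\}$. Then $-\log\varrho$ is plurisubharmonic or identically $-\infty$.
\item On a normal complex space, meromorphic functions extend across analytic sets of codimension at least two.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{TheoRational}]
Let $F:M\lra S^{2N-1}$ be smooth, CR and nonconstant. By (F2) we may assume that $R$ generates a circle action, so that $t^2=\vert\zeta\vert^2e^{\varphi(z)}$ in a chart. The Fourier series of $F$ extends it to a holomorphic map on $\Omega$, smooth up to $M$. By the Hopf lemma, $\di\vert F\vert^2\neq0$ along $M$.

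The commuting fields $Z_j=\de_{z_j}-\varphi_{z_j}\zeta\de_\zeta$ span $T^{1,0}M$, and each $Z^\alpha F$ is holomorphic in $\zeta$ for $t<1$. Differentiating $\vert F\vert^2=1$ we get
\begin{equation}\label{EqOrthogonal}
\langle F,F\rangle=1,\qquad\langle F,Z^\alpha F\rangle=0\ \ \text{ on }M\text{ for }\alpha\neq0.
\end{equation}
For $x\in M$ let $E(x)\subset\C^N$ be the span of all the vectors $Z^\alpha F(x)$. It does not depend on the chart. Let $r$ be its maximal dimension, and let $x_0$ be a point where it is attained.

\smallskip
\noindent\textbf{Step 1: $F$ is holomorphic near $x_0$.}
Near $x_0$ the bundle $E$ has a frame $e_1=F,e_2,\dots,e_r$ consisting of some of the $Z^\alpha F$, and it is preserved by the $Z_j$. Hence $\ov E$ is a CR map into a Grassmannian. By Lewy's theorem it extends holomorphically to the inner side of $M$ near $x_0$.

Now conjugate and apply the reflection $\zeta\mapsto e^{-\varphi(z)}/\ov\zeta$. We find that $E$ and the vectors $\ov e_j$ extend continuously to the outer side, holomorphically in $\zeta$. By \eqref{EqOrthogonal}, $F$ is the unique solution of the linear system $F\in E$, $\langle F,e_j\rangle=\delta_{1j}$. So $F$ extends in the same way. The extension is continuous, holomorphic in $\zeta$, and holomorphic in all variables on the inner side. By Hartogs' lemma it is holomorphic near $x_0$.

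\smallskip
\noindent\textbf{Step 2: a reflection formula.}
Near $x_0$ we have $M=\{\vert F\vert^2=1\}$, so $\varphi$ is real analytic there. Shrinking $B$ and changing the coordinate $\zeta$, we may assume that $x_0=(0,1)$ and $\varphi(z)=\varphi(z,z)$. Here $\varphi(z,v)$ is holomorphic in $z$, antiholomorphic in $v$, and $\varphi(z,0)=0$. For $x=(z,\zeta)$ and $v\in B$ set
$$\sigma_v(x)=\bigl(v,\;e^{-\varphi(v,z)}/\ov\zeta\bigr).$$
As $v$ varies this point describes the Segre variety of $x$. It depends antiholomorphically on $x$, and $\sigma_z(\sigma_v(x))=x$. Polarizing $\vert F\vert^2=1$ we get $\langle F(x),F(\sigma_v(x))\rangle=1$ for $x$ near $x_0$, provided $B$ is small.

For $x\in M$ the derivatives of $v\mapsto F(\sigma_v(x))$ at $v=z$ are the vectors $Z^\alpha F(x)$. We can therefore extend $E$ to a neighbourhood of $x_0$ in $Y$ by
$$E(x)=\operatorname{span}\{F(\sigma_v(x)):v\in B\}.$$
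This space still has dimension $r$, because the minors of order $r+1$ are antiholomorphic in $x$ and vanish on $M$. We have $F(x)\in E(\sigma_v(x))$, and the Hermitian pairing between $E(\sigma_v(x))$ and $E(x)$ is nondegenerate since both are close to $E(x_0)$. Thus, if $a_1,\dots,a_r$ is a basis of $E(\sigma_v(x))$ and the vectors $b_j=F(\sigma_{v_j}(x))$ form a basis of $E(x)$, then $F(x)$ is determined by
\begin{equation}\label{EqReflection}
F(x)=\sum_ic_ia_i,\qquad\sum_ic_i\langle a_i,b_j\rangle=1\quad(j=1,\dots,r).
\end{equation}
We may take
\begin{equation}\label{EqBasis}
a_i=F(\sigma_{z_i}(\sigma_v(x)))=F\bigl(z_i,\;\zeta e^{\varphi(z,v)-\varphi(z_i,v)}\bigr).
\end{equation}
Then \eqref{EqReflection} expresses $F$ as a rational function of the maps $a_i$ and $\ov b_j$, which are holomorphic in $x$. By the identity theorem, the points $z_i$ and the points $v_j$ can be chosen in any two prescribed nonempty open subsets of $B$.

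\smallskip
\noindent\textbf{Step 3: $F$ is meromorphic on $Y$.}
Fix a small $v\neq0$, so that $\varphi(v,v)>0$, and choose the $z_i$ close to $v$. When $z=0$ and $z_i=v$, the value of $t$ at the argument of $F$ in \eqref{EqBasis} is $e^{-\varphi(v,v)/2}t(x)$. Hence there are $\delta>0$ and a ball $B'\subset B$ around $0$ such that the $a_i$ are holomorphic for $z\in B'$ and $t<e^\delta$.

Given $z_*\in B'$ and a small $\varepsilon>0$, choose the $v_j$ close to $z_*$. Then the $\ov b_j$ are holomorphic for $z$ near $z_*$ and $t>e^\varepsilon$. So \eqref{EqReflection} defines a meromorphic map for $z$ near $z_*$ and $e^\varepsilon<t<e^\delta$, which agrees with $F$ near $x_0$. These maps glue to a meromorphic map on $\{z\in B',\ 1<t<e^\delta\}$. By (L1) it extends across $M$, and on the inner side it equals $F$ because it does so near $x_0$. Therefore the radius of meromorphy of $F$ satisfies $\varrho>e^{-\varphi/2}$ on $B'$.

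Next let $z\neq z'$ be two points of $B'$. As $\varphi$ is strictly plurisubharmonic and $B$ is small, the antiholomorphic function $v\mapsto\varphi(z',v)-\varphi(z,v)$ is nonconstant. It vanishes at $0$, so its real part takes a value $\kappa>0$ at some $v$. Use this $v$ in \eqref{EqReflection}, with the $z_i$ close to $z'$ and the $v_j$ close to $z$. Along the fibre over $z$, the $\ov b_j$ are meromorphic for $t\geq1$, and the $a_i$ are meromorphic up to any prescribed radius smaller than $e^\kappa\varrho(z')$. Hence
$$\varrho(z)\geq e^\kappa\varrho(z').$$
Exchanging $z$ and $z'$ we conclude that $\varrho=\infty$ on $B'$. By (L2) and connectedness, $\varrho=\infty$ in every chart.

\smallskip
\noindent\textbf{Step 4: $F$ is holomorphic near $M$.}
Near $x\in M$ write a component of $F$ as a quotient $p/q$ of holomorphic germs. Its Taylor series from the inner side is a formal power series in the holomorphic coordinates. So $q$ divides $p$ formally, and hence as a germ. In particular $M$ is real analytic, and $\dim E=r$ on a dense open subset of $M$.

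\smallskip
\noindent\textbf{Step 5: $F$ is rational.}
We can now polarize $\varphi$ in every small chart. The vectors $\ov{F(\sigma_v(x))}$ are meromorphic in $x\in B\times\C^*$, and they span a meromorphic map into the Grassmannian of $r$-planes. These maps agree with $\ov E$ on $M$, so they glue to a meromorphic map $\ov E$ on $Y_0$. By (L3) it is meromorphic at $o$ as well.

When $\zeta\to\infty$ the point $\sigma_v(x)$ tends to $o$ along the fibre over $v$. Thus, for generic $v$, the space $E(\sigma_v(x))$ has a basis $a_i$ which is meromorphic in $x$ up to $\zeta=\infty$. The $\ov b_j$ are holomorphic at $\zeta=\infty$. Applying \eqref{EqReflection} near a generic point of $M$ in the chart, we see that $F$ is meromorphic along $\{\zeta=\infty\}$. So $F$ is meromorphic on a projective compactification of $Y$, and hence rational.
\end{proof}

\section{Sums of Hermitian squares}\label{sectionquillen}

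In this section $Y$, $H$ and $M$ are as in Theorem~\ref{TheoQuillen}, and $\RR$ is the coordinate ring of $Y$. We denote by $\cA_h$ the real algebra of Hermitian polynomials and by $\Sigma\subset\cA_h$ the cone of finite sums $\sum_j\vert f_j\vert^2$ with $f_j\in\RR$. Set
$$\cC=\Sigma+H\cA_h,$$
and write $a\preceq b$ when $b-a\in\cC$. This relation is preserved by multiplication by elements of $\Sigma$.

Until the final proof we assume condition (c) of Theorem~\ref{TheoQuillen}. We argue by duality, as in \cite{ps14}. Condition (H3) will show that a linear functional which is nonnegative on $\cC$ is an analytic functional carried by $\ov\Omega\times\ov\Omega$. Condition (H1) will then force it to be a positive measure on $M$.

\subsection{The condition at infinity}
We use Quillen's theorem in the following form \cite{quillen68}. If $q$ is a bihomogeneous Hermitian polynomial which is positive on $\C^r\setminus\{0\}$, then $\vert\zeta\vert^{2l}q$ is a sum of squared moduli of polynomials for some $l$.

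\begin{lem}\label{LemMultiplier}
If $P\in\cA_h$ is positive on $M$, then $uP\in\cC$ for some $u\in1+\Sigma$.
\end{lem}

\begin{proof}
Write $H=\sum\pm\vert h_j\vert^2$ with independent $h_j$ and put $H^+=\sum\vert h_j\vert^2$. Define $P^+$ likewise. By (H2) the $h_j$ have no common zero. The Nullstellensatz then gives $S=(1+\vert x\vert^2)^k$ such that $(H^+)^2S/(1+P^+)\to\infty$ at infinity. For a large constant $C$ consider
$$Q=P+CH^2S,\qquad Q^+=P^++C(H^+)^2S.$$
By (H3) and Lemma~\ref{LemNorm} we have $Q\geq cQ^+>0$ outside a compact set which is independent of $C\geq1$. On that set $Q>0$ when $C$ is large, because $P>0$ on $M$. Hence $Q\geq cQ^+>0$ on all of $Y$.

Expanding the products, we find a polynomial map $\zeta=(\alpha,\beta):Y\lra\C^r\setminus\{0\}$ with $Q=\vert\alpha\vert^2-\vert\beta\vert^2$ and $Q^+=\vert\zeta\vert^2$. The form $q=\vert\alpha\vert^2-\vert\beta\vert^2$ is positive on the closure $Z\subset\PP^{r-1}$ of its image. Let $Z$ be cut out by forms $g_i$ of a common degree $d\geq1$. For large $C'$ the polynomial $\vert\zeta\vert^{2d-2}q+C'\sum\vert g_i\vert^2$ is positive on $\C^r\setminus\{0\}$. Applying Quillen's theorem and pulling back to $Y$, we get $u_0Q\in\Sigma$, where $u_0$ is a power of $Q^+$. Thus $u_0P\in\cC$.

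Finally, $u_0=\sum_{i=1}^s\vert f_i\vert^2$ where the $f_i$ have no common zero, so that $\sum k_if_i=1$ for some $k_i\in\RR$. Since
$$s\sum_i\vert k_if_i\vert^2=1+\sum_{i<j}\vert k_if_i-k_jf_j\vert^2,$$
the polynomial $u=s\,u_0\sum_i\vert k_i\vert^2$ belongs to $1+\Sigma$, and $uP\in\cC$.
\end{proof}

Apply the lemma to $P=C-\vert x\vert^2$ and fix the resulting $u$. The functions $f\in\RR$ such that $\vert f\vert^2u\preceq C_fu$ for some constant $C_f$ form a subalgebra containing the coordinates. So they exhaust $\RR$. As $\vert f\vert^2\preceq\vert f\vert^2u$, we obtain
\begin{equation}\label{EqOrderUnit}
\text{for every }a\in\cA_h\text{ there is }C\text{ such that }-Cu\preceq a\preceq Cu.
\end{equation}

Now let $L:\cA_h\lra\R$ be a linear functional which is nonnegative on $\cC$. We extend it complex linearly, and we regard it as a functional on the polynomials on $\C^m\times\ov{\C^m}$. It annihilates the multiples of $H$ and the ideal of $Y\times\ov Y$.

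\begin{lem}\label{LemCarrier}
For every neighbourhood $U$ of $\ov\Omega$ in $\C^m$ there is a constant $C_U$ such that $\vert L(a)\vert\leq C_U\sup_{U\times U}\vert a\vert$ for all polynomials $a(x,y)$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Hilbert space obtained from $\RR$ and the semidefinite form $(f,g)=L(uf\ov g)$. By the choice of $u$, multiplication by the coordinates defines commuting bounded operators $T=(T_1,\dots,T_m)$ on $\mathcal H$.

Suppose that $\vert f\vert<1$ on $M$. By Lemma~\ref{LemMultiplier} there is $u'\in1+\Sigma$ with $\vert f\vert^2u'\preceq u'$. For all $k\geq1$ and $g\in\RR$ we get
$$\vert f^kg\vert^2u\preceq\vert f^kg\vert^2uu'\preceq\vert g\vert^2uu'\preceq C\vert g\vert^2u,$$
with $C$ independent of $k$ and $g$. So the powers of $f(T)$ are bounded. It follows that, for every polynomial $f$, the spectral radius of $f(T)$ is at most $\max_M\vert f\vert$.

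Since $0\leq L(\vert f\vert^2)\leq(f,f)$, there is a bounded operator $X_0$ with $L(f\ov g)=(g(T)^*X_0f(T)1,1)$. The $2m$ maps $X\mapsto XT_j$ and $X\mapsto T_j^*X$ act on the bounded operators of $\mathcal H$ and generate a commutative unital Banach algebra. By the bound on spectral radii and the polynomial convexity of $\ov\Omega$, their joint spectrum consists of points $(x,\ov y)$ with $x,y\in\ov\Omega$. The estimate now follows from the continuity of the holomorphic functional calculus \cite[Chapter~III]{gamelin69}.
\end{proof}

The set $\ov\Omega$ has a basis of neighbourhoods $U$ which are open polynomial polyhedra. For such a $U$, let $\OO_U$ be the Fr\'echet space of functions on $U\times U$ that are holomorphic in $x$ and antiholomorphic in $y$. Polynomials are dense in it by the Oka--Weil theorem. Hence $L$ extends continuously to $\OO_U$, compatibly with shrinking $U$, and
\begin{equation}\label{EqPositiveSquares}
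L(\vert f\vert^2)\geq0\quad\text{for every }f\text{ holomorphic on }U.
\end{equation}

\subsection{The condition on Segre varieties}
Let $V=\{H=0\}\subset Y\times\ov Y$. Near $M$ it is a complex manifold of dimension $2n+1$, and it is a complexification of the real analytic manifold $M$. By (H1), $V$ meets $\ov\Omega\times\ov\Omega$ only in $M$. So $V\cap(U\times U)$ is contained in any given neighbourhood of $M$ in $V$ when $U$ is small enough.

\begin{lem}\label{LemPeak}
There is $A>0$ such that $\Lambda=-H/(1-AH)$ has no poles on $\ov\Omega\times M$ and satisfies $\re\Lambda(x,p)\geq c\vert x-p\vert^2$ there.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{EqPeak}
-\re H(x,p)+C\vert H(x,p)\vert^2\geq c\vert x-p\vert^2\quad\text{on }\ov\Omega\times M.
\end{equation}
Away from the diagonal this follows from (H1) by taking $C$ large. Near it, in local coordinates on $Y$, we have
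$$-2\re H(x,p)=-H(x,x)+\mathcal L_p(x-p)+O(\vert x-p\vert^3),$$
where $\mathcal L_p$ is the complex Hessian of $H$ at $p$. Strict pseudoconvexity gives $\mathcal L_p(v)\geq c\vert v\vert^2-C\vert\de H(v)\vert^2$. Moreover $\de H(x-p)=H(x,p)+O(\vert x-p\vert^2)$ and $H(x,x)\leq0$. This proves \eqref{EqPeak}.

For $A=C+1$ we obtain $\re\bigl(-H\,\ov{(1-AH)}\bigr)\geq c\vert x-p\vert^2+\vert H\vert^2$. Hence $1-AH\neq0$, and the estimate follows.
\end{proof}

The next argument is a Gaussian approximation in the spirit of \cite{baouenditreves81}. The point is that it converges in a complex neighbourhood of $M$.

\begin{prop}\label{PropPositive}
If $a\in\cA_h$ is nonnegative on $M$, then $L(a)\geq0$.
\end{prop}

\begin{proof}
Set $\psi(x,y;p)=\Lambda(x,p)+\ov{\Lambda(y,p)}$. Given a real analytic function $b\geq0$ on $M$ and $\lambda\geq1$, define
$$a_\lambda(x,y)=\lambda^{n+1/2}\int_Me^{-\lambda\psi(x,y;p)}\,b(p)\,\di\mu(p),$$
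where $\mu$ is the volume induced by $\C^m$. These functions belong to $\OO_U$ for a fixed $U$, and $L(a_\lambda)\geq0$ by \eqref{EqPositiveSquares}.

On $M\times M$ the phase $\psi$ is real analytic, vanishes on the diagonal, and is at least $c\vert x-p\vert^2$. By Laplace's method $a_\lambda\to Jb$ on $M$ as $\lambda\to\infty$, where $J>0$ is real analytic and independent of $b$. We choose $b=a/J$, so that $a_\lambda\to a$ on $M$.

We claim that the $a_\lambda$ are uniformly bounded near $M$ in $V$. Take real analytic coordinates centred at a point of $M$, and extend them to holomorphic coordinates $X=X'+iX''$ on $V$. For $X$ and $p$ in a complex ball of small radius $3\delta$ we can write
$$\psi(X;p)=\sum_{j,k}Q_{jk}(X,p)(X_j-p_j)(X_k-p_k),$$
with $Q$ holomorphic and $\re Q$ uniformly positive definite. We may assume that $b$ and the density of $\mu$ are holomorphic on this ball. Let $\chi$ be a cut-off function supported in $\{\vert p\vert<2\delta\}$ and equal to $1$ on $\{\vert p\vert\leq\delta\}$. For $\vert X'\vert<\delta/2$ and $X''$ small, Stokes' theorem allows us to move the contour from $p$ to $p+i\chi(p)X''$. Where $\vert p\vert\leq\delta$, the difference $X-p-iX''$ is real and $\re\psi\geq c\vert X'-p\vert^2$. On the rest of the contour $\re\psi\geq c>0$ if $X''$ is small enough. This proves the claim. By Vitali's theorem, $a_\lambda\to a$ uniformly on a neighbourhood of $M$ in $V$.

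Shrink $U$ so that $V_U=V\cap(U\times U)$ is smooth and lies in that neighbourhood. By Cartan's Theorem~B, the restriction $\OO_U\lra\OO(V_U)$ is surjective, and its kernel is generated by $H$ and the ideal of $Y\times\ov Y$. By the open mapping theorem, $L$ descends to a continuous functional on $\OO(V_U)$. Therefore $L(a)=\lim L(a_\lambda)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoQuillen}]
(c)$\Rightarrow$(a). Let $P$ be positive on $M$ and suppose that $P\notin\cC$. By \eqref{EqOrderUnit}, $u$ is an algebraic interior point of the convex cone $\cC$. So there is a nonzero linear functional $L$, nonnegative on $\cC$, with $L(P)\leq0$. Again by \eqref{EqOrderUnit} we have $L(u)>0$. But $P-\varepsilon u\geq0$ on $M$ for small $\varepsilon>0$, and Proposition~\ref{PropPositive} gives $L(P)\geq\varepsilon L(u)>0$. This is a contradiction.

(a)$\Rightarrow$(b). For small $\varepsilon>0$ write $1-\varepsilon^2\vert x\vert^2=\sum\vert f_j\vert^2$ modulo $H$, and take $F=(\varepsilon x,f_1,f_2,\dots)$.

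(b)$\Rightarrow$(c). Write $\vert F\vert^2-1=HG$. By the maximum principle and the Hopf lemma, $G>0$ on $M$. Hence $M$ is strictly pseudoconvex. If $x,y\in\ov\Omega$ and $H(x,y)=0$, then $\langle F(x),F(y)\rangle=1$, which forces $x=y\in M$. This is (H1). Since $F$ is proper, $\vert F\vert^2-1$ satisfies (H3), and so does $H$ by \eqref{EqFactor}.

Finally let $K\supset\ov\Omega$ be the polynomial hull of $M$. As $\vert F\vert\leq1$ on $K$, the sets $K$ and $\ov\Omega$ agree near $M$. So $K\setminus\ov\Omega$ is open and closed in $K$, and by the Oka--Weil theorem its characteristic function is a uniform limit of polynomials on $K$. It vanishes on $M$, hence $K=\ov\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{TheoMain}}\label{sectionproofmain}

We return to a compact Sasakian manifold $M$. The implication (b)$\Rightarrow$(a) is trivial.

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(c)}]
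Let $F:M\lra S^{2N-1}$ be a nonconstant smooth CR map. Composing with an automorphism of the ball we may assume that $F(o)=0$. By Theorem~\ref{TheoRational}, $F$ is rational and its polar divisor misses $\ov\Omega$. This divisor avoids the vertex, so it is Cartier and hence principal. Thus $F=p/q$ with $p\in\RR^N$, $q\in\RR$ and $q\neq0$ on $\ov\Omega$. The Hermitian polynomial
$$H'=\vert p\vert^2-\vert q\vert^2$$
vanishes on $M$ but not at $o$. So $M$ is algebraic, and its minimal polynomial $H$ divides $H'$. Notice that injectivity has not been used so far.

Assume now that $F$ is an embedding. If $x,y\in\ov\Omega$ and $H(x,y)=0$, then $\langle F(x),F(y)\rangle=1$ and therefore $x=y\in M$. This proves (H1). By the Hopf lemma $\di H'\neq0$ along $M$, so the same holds for $H$.

To control $H$ outside $\ov\Omega$ we use the $\C^*$-action given by (F2). For $x\in M$ the rational map $f(\zeta)=F(\zeta x)$ satisfies $\langle f(\zeta),f(1/\ov\zeta)\rangle=1$, since this holds on the unit circle. The Schwarz lemma gives $\vert f(\zeta)\vert\leq\vert\zeta\vert$ in the unit disc. Hence $\vert f(\zeta)\vert\geq\vert\zeta\vert$ outside it. At the point $x'=\zeta x$, with $\vert\zeta\vert>1$, we get $\vert p\vert\geq\vert\zeta\vert\vert q\vert$ and thus
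$$H'(x',x')\geq(1-\vert\zeta\vert^{-2})\vert p(x')\vert^2\geq c\,(1-\vert\zeta\vert^{-2})\Vert H'\Vert(x')^2.$$
By \eqref{EqFactor} and continuity, $\vert H(x',x')\vert\geq c\,(1-\vert\zeta\vert^{-2})\Vert H\Vert(x')^2$ at every point outside $\ov\Omega$. Moreover $\Vert H\Vert(x')>0$, because $H(x',o)=-1$. So $H(x,x)$ has no zeros outside $\ov\Omega$. It is negative in $\Omega$ and changes sign across $M$, and we obtain (H2) and (H3).
\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(b)}]
We only use that $H$ is invariant, vanishes on $M$, and satisfies $H(o,o)=-1$ and (H1)--(H3). In particular $\ov\Omega=\{H(x,x)\leq0\}$.

We first check that the polynomial hull $K$ of $M$ equals $\ov\Omega$. Suppose instead that the maximum $\tau$ of $t$ on $K$ is larger than $1$, and let it be attained at $\tau\cdot p$ with $p\in M$. For $0<s<1/\tau$ the function $f_s(x)=1/H(s\cdot x,p)$ is holomorphic near $K$, by (H1) and \eqref{EqInvariant}. The Oka--Weil theorem gives $\vert f_s(\tau\cdot p)\vert\leq\max_M\vert f_s\vert$. As $s\to1/\tau$ the left hand side diverges, while the right hand side stays bounded by (H1). This is a contradiction.

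Theorem~\ref{TheoQuillen} now provides a polynomial embedding $F$ of $Y$ with $\vert F\vert^2=1$ on $M$. Write $F=\sum_wF_w$ with $F_w\in\RR_w^N$. Averaging over $\TT$ we get $\sum_w\vert F_w\vert^2=1$ on $M$. The term $F_0$ is constant, and $\vert F_0\vert<1$. The map
$$(1-\vert F_0\vert^2)^{-1/2}\,(F_w)_{w>0}$$
is an embedding, since $F$ is an affine function of it. It sends $M$ into a sphere and its components have positive weights, as required by Definition~\ref{DefInduced}.
\end{proof}

We conclude the section by applying the criterion to circular domains and to finite quotients.

\begin{ex}[Perturbations of the sphere]
Let $q=q_1+\dots+q_d$, where $q_j$ is a Hermitian polynomial of bidegree $(j,j)$ on $\C^{n+1}$, and set $H_\varepsilon=\vert z\vert^2-1+\varepsilon q$. For small $\varepsilon>0$, the component $M_\varepsilon$ of $\{H_\varepsilon=0\}$ near the unit sphere is a Sasakian manifold with cone $\C^{n+1}$. Condition (H1) holds, because on bounded sets
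$$H_\varepsilon(x,x)+H_\varepsilon(y,y)-2\re H_\varepsilon(x,y)\geq\tfrac12\vert x-y\vert^2.$$
If $q_d$ is positive away from the origin, then (H2) and (H3) hold too. So $M_\varepsilon$ embeds into a sphere, although $q$ need not be a sum of squares.

For instance let $n=1$ and $q=\vert z_1\vert^4+2\kappa\vert z_1z_2\vert^2+\vert z_2\vert^4$. For small $\varepsilon$ the manifold $M_\varepsilon$ embeds if and only if $\kappa>-1$. Indeed, for $\kappa\leq-1$ the polynomial $H_\varepsilon$ is minimal, being a nondegenerate conic in $\vert z_1\vert^2$ and $\vert z_2\vert^2$, and (H3) fails along $\vert z_1\vert=\vert z_2\vert$.
\end{ex}

\begin{ex}[Failure of (H1) alone]
On $\C^2$ let $P=\vert z\vert^{2d}+2(z_1^d\ov z_2^d+z_2^d\ov z_1^d)$. As $d\to\infty$ the hypersurfaces $M_d=\{P=1\}$ converge smoothly to the unit sphere. The polynomial $P(x,e_2)=x_2^d+2x_1^d$ has no multiple factors, so $P$ is not a power and $P-1$ is the minimal polynomial. It satisfies (H2) and (H3). However, it vanishes at the pair of interior points $2^{-1/2d}e_1$ and $2^{-1/2d}e_2$. Hence, for large $d$, $M_d$ has no smooth CR embedding into any sphere.
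\end{ex}

\begin{cor}\label{CorQuotient}
Let $M\subset S^{2N-1}$ be a compact Sasakian submanifold of the standard sphere, and let $\Gamma$ be a finite group of Sasakian automorphisms of $M$ acting freely. Then $M/\Gamma$ has a smooth CR embedding into some sphere if and only if
$$\langle\gamma x,x\rangle\notin[0,1]\quad\text{for all }x\in M\text{ and all }\gamma\in\Gamma\setminus\{1\}.$$
\end{cor}

\begin{proof}
Let $P$ be the invariant Hermitian polynomial of weight one given by $\langle x,y\rangle$ on $M$. All weights are integers, so $P-1$ has no proper invariant factor. As in Lemma~\ref{LemMinimal}, each component of its zero set is defined by an invariant polynomial. Thus $P-1$ is prime and is the minimal polynomial of $M$. It follows that the minimal polynomial of $M/\Gamma$ is
$$H(x,y)=-\prod_{\gamma\in\Gamma}\bigl(1-P(\gamma x,y)\bigr).$$
It always satisfies (H1). For $x\in M$ we have $P(\gamma(s\cdot x),s\cdot x)=s^2\langle\gamma x,x\rangle$. So (H2) holds if and only if $\langle\gamma x,x\rangle\notin(0,1]$ for $\gamma\neq1$. In this case, since $\Vert H\Vert$ is comparable to $t^{\vert\Gamma\vert}$ at infinity, (H3) holds if and only if $\langle\gamma x,x\rangle$ never vanishes.
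\end{proof}

The corollary applies to the quotients of every homogeneous Sasakian submanifold of a standard sphere. When $M$ is the sphere itself, the product above appears in the work of Forstneri\v c \cite{forstneric86b} and of D'Angelo and Lichtblau \cite{dangelolichtblau92}, where the admissible groups are classified.

\section{Proof of Theorem~\ref{TheoEinstein}}\label{sectioneinstein}

By the first paragraph of the proof of (a)$\Rightarrow$(c) in Section~\ref{sectionproofmain}, $M$ is algebraic, and its minimal polynomial $H$ has nonzero differential along $M$. We use nothing else about the map.

Let the transverse Ricci form be $2\gamma\omega^T$, so that the Ricci form of the cone is $2(\gamma-n-1)\omega^T$. Then locally on $Y_0$ there is a holomorphic volume form $\Theta$, unique up to a constant of modulus one, such that
\begin{equation}\label{EqEinstein}
(i\de\deb t^2)^{n+1}=t^{2(n+1-\gamma)}\vert\Theta\vert^2.
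\end{equation}
Here $\vert\alpha\vert^2=i^{k^2}\alpha\wedge\ov\alpha$ for a $(k,0)$-form $\alpha$. The form $\Theta$ can be continued along every path in $Y_0$. It satisfies
\begin{equation}\label{EqTheta}
\mathcal L_\xi\Theta=\gamma\Theta,\qquad\vert\iota_\xi\Theta\vert^2=c\,t^{2\gamma}(\omega^T)^n.
\end{equation}

Fix $p\in M$. Since $M$ is real analytic, $t^2$ has a polarization $\rho(x,y)$ near $(p,p)$. It is homogeneous of degree one in each variable, and the hypersurfaces $\{\rho=1\}$ and $V=\{H=0\}$ agree near $(p,p)$.

\begin{proof}[Proof that $\gamma>0$]
Take coordinates near $p$ with $\xi=\de/\de y_0$, and set $G_j(x)=\de\rho/\de\ov y_j(x,p)$. Then $G_0=\rho(\cdot,p)$ and $\xi G_j=G_j$. The polarization of \eqref{EqEinstein} reads
$$\di G_0\wedge\dots\wedge\di G_n=c\,G_0^{n+1-\gamma}\,\Theta.$$
Let $Q$ be the irreducible component through $p$ of $\{H(\cdot,p)=0\}$. Near $p$ it is given by $G_0=1$. Contracting with $\xi$ and restricting to $Q$ we get
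$$\di G_1\wedge\dots\wedge\di G_n=c\,\iota_\xi\Theta\neq0.$$
On $Q$ we have $G_j=H_{\ov y_j}/H_{\ov y_0}$, so $G=(G_1,\dots,G_n)$ is a dominant rational map from $Q$ to $\C^n$. By analytic continuation and \eqref{EqTheta},
\begin{equation}\label{EqInfinite}
c\int_Qt^{2\gamma}(\omega^T)^n=\int_Q\vert\di G_1\wedge\dots\wedge\di G_n\vert^2=\infty.
\end{equation}

On the other hand, consider $m(s)=\int_M\log\vert H(e^s\cdot x,p)\vert\,\eta\wedge(\omega^T)^n$. Since $(\omega^T)^{n+1}=0$, the Poincar\'e--Lelong formula gives
$$\int_{\operatorname{div}H(\cdot,p)}\chi(\log t)\,(\omega^T)^n=c\int_\R\chi''(s)\,m(s)\,\di s$$
for every test function $\chi$. Thus $m$ is convex. It is bounded as $s\to-\infty$ and grows at most linearly, so $m''$ has finite mass. Hence $\int_Q(\omega^T)^n<\infty$. Moreover $t$ is bounded away from zero on $Q$, because $H(o,p)=-1$. Therefore \eqref{EqInfinite} is impossible when $\gamma\leq0$.
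\end{proof}

\begin{proof}[Proof that $M$ is quasi-regular]
The map $\Psi(x,y)=(x,\de_x\rho(x,y))$ is a local biholomorphism from $Y\times\ov Y$ to the holomorphic cotangent bundle $T^*Y_0$. We use it to identify the two spaces near $(p,p)$. Then $\rho$ becomes the function $h(x,\varpi)=\varpi(\xi)$. On $V$ the map $\Psi$ is given by the rational expression $(x,\de_xH/\xi H)$. Hence
$$A(x,\varpi)=\text{the $y$-component of }\Psi^{-1}(x,\varpi/h)$$
is a germ of an algebraic map from $T^*Y_0$ to $\ov Y$.

Let $f_1,\dots,f_m$ be nonzero homogeneous generators of $\RR$, with weights $w_j>0$, and set $A_j=\ov f_j\circ A$. By homogeneity, $\ov{f_j(y)}=h^{w_j}A_j$. The functions $\ov{f_j(y)}$ Poisson commute, since they are constant on the Lagrangian graphs $\{y=\mathrm{const}\}$. The Hamiltonian field of $h$ is the cotangent lift of $\xi$, which corresponds to $\xi_x-\ov\xi_y$. It follows that
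\begin{equation}\label{EqPoisson}
\{h,\log A_j\}=-w_j,\qquad\{\log A_j,\log A_k\}=0.
\end{equation}

The $A_j$ are rational functions on a normal finite cover of $T^*Y_0$. Choose a generic point of a divisor of this cover lying over $\{h=0\}$. Take coordinates $x_0,\dots,x_n$ on $Y_0$ with $\xi=\de/\de x_0$, and dual coordinates $\varpi_0=h,\varpi_1,\dots,\varpi_n$. Near our point the cover is given by $h=s^l$, and $A_j=h^{e_j}u_j$ with $e_j\in\Q$ and $u_j$ holomorphic and nonvanishing. The identities \eqref{EqPoisson} persist on the cover. The first one says that $\de_{x_0}\log A_j=-w_j$, and then the second one gives
$$0=\frac{e_kw_j-e_jw_k}{h}+O\bigl(\vert h\vert^{-1+1/l}\bigr).$$
So the vector $(e_1,\dots,e_m)$ is proportional to $(w_1,\dots,w_m)$. If it is nonzero, the weights are commensurable and the Reeb flow is periodic, as desired.

Suppose that all $e_j$ vanish. Then $A$ is holomorphic near our point, with values in $\ov Y_0$. Let $\nu$ be the Liouville volume form of $T^*Y_0$. The polarization of \eqref{EqEinstein} says that $\nu=c\,h^{n+1-\gamma}\,\Theta(x)\wedge\ov{\Theta(y)}$. The point $y$ is the complex dilation of $A$ by the factor $h$, so \eqref{EqTheta} turns this into
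$$\nu=c\,h^{n+1}\,\Theta\wedge\Bigl(A^*\ov\Theta+\frac{\di h}{h}\wedge A^*\ov{\iota_\xi\Theta}\Bigr).$$
This identity can be continued to a neighbourhood of our point, along a path on which $A$ is regular with values in $\ov Y_0$. There the left hand side vanishes to order exactly $l-1$ in $s$, while the right hand side vanishes to order at least $l(n+1)-1$. Since $n\geq1$, this is a contradiction, and Theorem~\ref{TheoEinstein} is proved.
\end{proof}

\end{document}
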